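\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\GL}{GL}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Arithmetical rank of monomial ideals via polyhedra]
{Arithmetical rank of squarefree monomial ideals via convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
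We prove that the arithmetical rank of a squarefree monomial ideal equals the projective dimension of its quotient ring whenever that ring has depth at most $2$ or projective dimension at most $2$. We also prove that the Stanley--Reisner ideals of all simplicial polytopes and of all regular triangulations are set-theoretic complete intersections. The base field is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}
Let $R=K[x_1,\ldots,x_n]$, where $K$ is any field, and let $I$ be a nonzero proper squarefree monomial ideal of $R$. The \textit{arithmetical rank} $\ara I$ is the least number of polynomials which generate an ideal with radical $I$. If $\ara I=\height I$, then $I$ is a \textit{set-theoretic complete intersection}. By Lyubeznik \cite{Ly},
\begin{equation}\label{eq:Ly}
 \height I\leq \pd R/I\leq \ara I .
\end{equation}
The equality $\ara I=\pd R/I$ has been established for many special classes; see, for instance, \cite{Ba,BTcone,KRT,SV}. Kimura \cite{Ki} proved it when $R/I$ is Cohen--Macaulay and $\height I=2$, which amounts to the case $\pd R/I\leq 2$. Kimura and Terai \cite{KT} proved it when $R/I$ is Gorenstein and $\height I=3$. Much less is known for large height, even if $\dim R/I=2$. Morales asked whether the Stanley--Reisner ideal of the $n$-gon is a set-theoretic complete intersection. This was confirmed for $n\leq 6$ by Barile \cite{Ba}, and for all $n$ in positive characteristic by Barile and Terai \cite{BTpolygon}.

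Our main result is the following.
\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:intro1}
 If $\depth R/I\geq 2$, then $\ara I\leq n-2$. Moreover,
 \begin{displaymath}
  \ara I=\pd R/I \qquad\text{whenever}\qquad \min\{\pd R/I,\ \depth R/I\}\leq 2 .
 \end{displaymath}
 In particular, the Stanley--Reisner ideal of every connected one-dimensional simplicial complex is a set-theoretic complete intersection.
\end{theorem}

The same method applies to ideals for which height and dimension are both large.
\begin{theorem}[See Theorems \ref{thm:nerve} and \ref{thm:classes}]\label{thm:intro2}
 The ideal $I=I_\Delta$ is a set-theoretic complete intersection in each of the following cases.
 \begin{enumerate}
  \item The Alexander dual of $\Delta$ is the nerve of a family of convex sets in $\RR^{h-1}$, where $h=\height I$.
  \item $\Delta$ is the boundary complex of a simplicial polytope, or is obtained from such a complex by deleting a vertex.
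  \item $\Delta$ is a regular triangulation of a finite set of lattice points.
  \item $I$ is the polarization of a monomial ideal with Artinian quotient ring.
 \end{enumerate}
\end{theorem}

The proof of (1) also works for subtrees of a tree, and then it gives Kimura's theorem. Part (2) contains the results on polygons and on Gorenstein ideals of height three quoted above. As in \cite{Ki}, our polynomials are in general not homogeneous.

The number $2$ in Theorem \ref{thm:intro1} cannot be raised for either invariant. Indeed, for the six-vertex triangulation of the real projective plane and $\chara K\neq2$, we have $\pd R/I=\depth R/I=3$, while $\ara I=4$ by Yan \cite{Yan}. We do not obtain a classification of all squarefree monomial set-theoretic complete intersections; Problem \ref{prob:open} states what is left open.

The paper is organized as follows. Section 2 contains the algebraic tools and the motivating problem. In Section 3 we bound the arithmetical rank in terms of convex polyhedra. Theorem \ref{thm:intro2} is proved in Section 4, and Theorem \ref{thm:intro1} in Section 5. In Section 6 we discuss a necessary condition and settle the case of triangulated surfaces. Finally, in Section 7, we answer the problem on cones which motivated \cite{Ki}.

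\section{Preliminaries and the motivating problem}
In this section we fix notation and recall two theorems on projective modules. We refer to \cite[Chapter 5]{BH} for Stanley--Reisner rings and to \cite{Zi} for polyhedra.

Put $[n]=\{1,\ldots,n\}$, and $x_S=\prod_{j\in S}x_j$ for $S\subset[n]$. A \textit{simplicial complex} $\Delta$ on $[n]$ is a nonempty family of subsets of $[n]$ closed under taking subsets. We do not require every singleton to be a face. Its \textit{Stanley--Reisner ideal} is $I_\Delta=(x_S : S\notin\Delta)$, and $K[\Delta]=R/I_\Delta$. Every proper squarefree monomial ideal has this form. We always assume $I_\Delta\neq0$, that is, $[n]\notin\Delta$. The \textit{Alexander dual} of $\Delta$ is $\Delta^*=\{S : [n]\setminus S\notin\Delta\}$. The \textit{nerve} of subsets $X_1,\ldots,X_n$ of a nonempty set is the complex of all $S\subset[n]$ with $\bigcap_{j\in S}X_j\neq\emptyset$.

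For $\alpha\in\RR^n_{\geq0}$ we write $|\alpha|=\sum_j\alpha_j$ and $\supp\alpha=\{j:\alpha_j>0\}$. Unit vectors are denoted by $\mathbf e_j$. Faces of polyhedra are nonempty.

The Quillen--Suslin theorem says that finitely generated projective $R$-modules are free; see \cite{Lam}. We also need the following theorem.
\begin{theorem}[Suslin \cite{Su}; see also {\cite[Chapter III]{Lam}}]\label{thm:Suslin}
 Let $g_1,\ldots,g_r$ generate the unit ideal of a commutative ring $A$. Then $(g_1,\ldots,g_{r-1},g_r^{(r-1)!})$ is the first column of a matrix in $\GL_r(A)$.
\end{theorem}

These theorems allow us to discard components of a zero set which are disjoint from $V(I)$. The statement and its proof are essentially due to Boraty\'nski.
\begin{lemma}[cf.\ Boraty\'nski \cite{Bo}]\label{lem:Bor}
 Let $f_1,\ldots,f_r\in I$. Suppose that every prime ideal $\mathfrak q$ containing $f_1,\ldots,f_r$ satisfies $I\subset\mathfrak q$ or $I+\mathfrak q=R$. Then $\ara I\leq r$.
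\end{lemma}
\begin{proof}
 Let $J$ be the intersection of those minimal primes of $(f_1,\ldots,f_r)$ which do not contain $I$. We may assume that there is such a prime. Since $I+J=R$, there is $z\in I$ with $1-z\in J$. On the open set $D(1-z)$, the common zero set of the $f_i$ is $V(I)$, which does not meet $D(z)$. Hence the $f_i$ generate the unit ideal of $R_{z(1-z)}$. By Theorem \ref{thm:Suslin}, the vector $g=(f_1,\ldots,f_{r-1},f_r^{(r-1)!})$ equals $\gamma\mathbf e_1$ for some $\gamma\in\GL_r(R_{z(1-z)})$.

 Glue $R_z^r$ to $R_{1-z}^r$ by $\gamma$. We get a projective $R$-module $E$ of rank $r$, and $\mathbf e_1$ and $g$ glue to an element of $E$ with zero set $V(I)$. As $E$ is free, the $r$ coordinates of this element generate an ideal with radical $I$.
\end{proof}

By \eqref{eq:Ly}, if $I_\Delta$ is a set-theoretic complete intersection, then $K[\Delta]$ is Cohen--Macaulay. We are concerned with the converse, which is raised in \cite{Ba}.
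\begin{problem}\label{prob:motivation}
 Suppose that $K[\Delta]$ is Cohen--Macaulay for every field $K$. When is $I_\Delta$ a set-theoretic complete intersection?
\end{problem}

\section{Upper bounds from polyhedra}
In this section we prove the bounds on which Theorems \ref{thm:intro1} and \ref{thm:intro2} depend.

By an \textit{upper polyhedron} we mean a nonempty rational polyhedron $P\subset\RR^n_{\geq0}$ such that $P+\RR^n_{\geq0}=P$ and $0\notin P$. We associate to it the ideal
\begin{displaymath}
 I(P)=(x_{\supp\alpha} : \alpha\in P)\subset R .
\end{displaymath}
The bounded faces of $P$ are exactly the sets on which a linear form with strictly positive coefficients attains its minimum.

\begin{theorem}\label{thm:poly}
 Let $P$ be an upper polyhedron all of whose bounded faces have dimension less than $r$. Then $\ara I(P)\leq r$.
\end{theorem}

For the Newton polyhedron of a monomial ideal, the least such $r$ is the analytic spread, by Bivi\`a-Ausina \cite{Bi} and Singla \cite{Si}. So for infinite $K$ the bound is known after localization at the origin. We need it in $R$ itself, for ideals which are not generated in one degree. We group monomials into sums in the manner of Schmitt and Vogel \cite{SV}. Before doing so, we apply a projective transformation to the exponents, which makes the resulting equations valid along the whole of $V(I(P))$.

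\begin{proof}
 Put $I=I(P)$. For each bounded face $G$ of $P$, choose a rational point $b_G$ in its relative interior. Choose a rational $\varepsilon>0$ with $\varepsilon|b_G|<1$ for all $G$, and then an integer $N>0$ such that all the vectors
 \begin{displaymath}
  c_G=\frac{N\,b_G}{1-\varepsilon|b_G|}
 \end{displaymath}
 are integral. The support of any point of $P$ contains the support of a vertex. Hence the monomials $x^{c_G}$ generate an ideal with radical $I$. Set
 \begin{displaymath}
  f_i=\sum_{\dim G=i}x^{c_G},\qquad i=0,\ldots,r-1 .
 \end{displaymath}
 We check the hypothesis of Lemma \ref{lem:Bor}.

 Suppose that a prime $\mathfrak q$ contains all $f_i$, that $I\not\subset\mathfrak q$, and that $I+\mathfrak q$ lies in a maximal ideal $\mathfrak m$. The local domain $(R/\mathfrak q)_{\mathfrak m}$ is dominated by a discrete valuation ring. This gives a valuation $\nu\colon R\to\mathbb Z_{\geq0}\cup\{\infty\}$ which is positive on $\mathfrak m$ and infinite exactly on $\mathfrak q$. Thus $s=\min_G\nu(x^{c_G})$ satisfies $0<s<\infty$.

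 Let $S=\{j:\nu(x_j)<\infty\}$, and let $P_S$ be the face of $P$ formed by the points with support in $S$. Then $\nu(x^{c_G})<\infty$ if and only if $G\subset P_S$. Define $w\in\RR^S$ by
 \begin{displaymath}
  w_j=N\nu(x_j)+\varepsilon s>0 .
 \end{displaymath}
 For every bounded face $G\subset P_S$ we have
 \begin{equation}\label{eq:value}
  \nu(x^{c_G})-s=\frac{\langle w,b_G\rangle-s}{1-\varepsilon|b_G|}.
 \end{equation}
 Since $w$ is strictly positive, the points of $P_S$ minimizing $w$ form a bounded face $G_0$. By \eqref{eq:value}, the minimum is $s$. Moreover, $\nu(x^{c_G})=s$ holds if and only if $b_G\in G_0$, that is, $G\subset G_0$. So for $i=\dim G_0$, exactly one term of $f_i$ has value $s$ and the others have larger values. Hence $\nu(f_i)=s<\infty$, which contradicts $f_i\in\mathfrak q$.
\end{proof}

We have two ways of constructing $P$. The first is to parametrize its minimal points.
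\begin{corollary}\label{cor:param}
 Let $Y\subset\RR^n_{\geq0}$ lie in a finite union of affine subspaces of dimension at most $d$. If $P=Y+\RR^n_{\geq0}$ is an upper polyhedron, then $\ara I(P)\leq d+1$.
\end{corollary}
\begin{proof}
 A point of $P$ which minimizes a strictly positive form belongs to $Y$. So all bounded faces lie in $Y$, and Theorem \ref{thm:poly} applies.
\end{proof}

The second is to prescribe the inequalities of $P$. A \textit{labelled polyhedron} is a rational polyhedron $Q$ having a vertex, together with a finite family of rational affine functions $a_j$ which are nonnegative on $Q$. The $a_j$ need not define $Q$. For $q\in Q$, let $F(q)$ be the smallest face containing $q$, and put
\begin{displaymath}
 Z(q)=\{j : a_j(q)=0\},\qquad \lev(q)=\dim F(q)+|Z(q)| .
\end{displaymath}
Note that $a_j$ vanishes on all of $F(q)$ if $j\in Z(q)$. We say that $Q$ \textit{has level $t$} if $\lev(q)\geq t$ for every $q\in Q$.

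\begin{proposition}\label{prop:label}
 Let $(Q;a_1,\ldots,a_n)$ have level $t$, and suppose that
 $\Delta=\{\sigma : \sigma\subset Z(q)\text{ for some }q\in Q\}$. Then $\ara I_\Delta\leq n-t$.
\end{proposition}
\begin{proof}
 Write $a=(a_1,\ldots,a_n)$. The set $B=a(Q)+\RR^n_{\geq0}$ is an upper polyhedron, because $[n]\notin\Delta$. So is its blocker in the sense of Fulkerson \cite{Fu},
 \begin{displaymath}
  P=\{\alpha\in\RR^n_{\geq0} : \langle b,\alpha\rangle\geq1\text{ for all }b\in B\};
 \end{displaymath}
 here it is enough to let $b$ run over the vertices of $B$. The polyhedron $P$ has a point with support in $S$ if and only if no point of $B$ vanishes on $S$, that is, $S\notin\Delta$. Hence $I(P)=I_\Delta$.

 Let $G$ be a bounded face of $P$. It is the set of minimizers of a strictly positive vector $w$, which we scale so that the minimum is $1$. Then $w\in B$. Otherwise there would be $\alpha$ with $\langle w,\alpha\rangle<\mu:=\min_{b\in B}\langle b,\alpha\rangle$. Necessarily $\alpha\geq0$ and $\mu>0$, so $\alpha/\mu$ would be a point of $P$ at which $w$ is less than $1$.

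 Write $w=a(q)+\lambda$ with $q\in Q$ and $\lambda\geq0$. We may take $q$ to be a vertex of its fiber under $a\colon Q\to\RR^n$. Then $a$ is injective on $F(q)$. For $\alpha\in G$, the equality $1=\langle a(q),\alpha\rangle+\langle\lambda,\alpha\rangle$ forces $\langle a(q),\alpha\rangle=1$ and $\langle\lambda,\alpha\rangle=0$. As $q$ lies in the relative interior of $F(q)$ and $\lambda_j=w_j>0$ for $j\in Z(q)$, we get
 \begin{displaymath}
  \langle a(q'),\alpha\rangle=1\quad(q'\in F(q)),\qquad \alpha_j=0\quad(j\in Z(q)).
 \end{displaymath}
 The first equations show that the affine hull of $a(F(q))$ avoids $0$. So $a(F(q))$ spans a linear space of dimension $\dim F(q)+1$, on which the coordinates in $Z(q)$ vanish. Therefore $G$ satisfies $\lev(q)+1$ independent linear equations, and $\dim G<n-t$. Now apply Theorem \ref{thm:poly}.
\end{proof}

One label can be removed by sending its face to infinity.
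\begin{corollary}\label{cor:delete}
 Let $(Q;a_0,a_1,\ldots,a_n)$ be a labelled polytope of level $t$, and suppose that
 \begin{displaymath}
  \Delta=\{\sigma\subset[n] : \sigma\subset Z(q)\text{ for some }q\in Q\text{ with }a_0(q)>0\}.
 \end{displaymath}
 Then $\ara I_\Delta\leq n-t$.
\end{corollary}
\begin{proof}
 Let $C$ be the cone over $Q\times\{1\}$, and extend the $a_j$ to linear functions on $C$. The points of $C\cap\{a_0=1\}$ correspond by scaling to the points of $Q$ with $a_0>0$. This correspondence preserves $Z$ and the dimension of the smallest face. Apply Proposition \ref{prop:label} to $(C\cap\{a_0=1\};a_1,\ldots,a_n)$.
\end{proof}

\section{Partial answers to Problem \ref{prob:motivation}}
In this section we prove Theorem \ref{thm:intro2}. We begin with a statement which needs no Cohen--Macaulay hypothesis.

\begin{theorem}\label{thm:nerve}
 If $\Delta^*$ is the nerve of convex subsets of $\RR^d$, then $\ara I_\Delta\leq d+1$. If $\Delta^*$ is the nerve of subtrees of a finite tree, then $\ara I_\Delta\leq2$.
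\end{theorem}
\begin{proof}
 Let $X$ be $\RR^d$ with the maximum norm, or the tree with edges of length $1$. In the second case put $d=1$. Denote the subsets by $X_1,\ldots,X_n$.

 In the first case we may assume that each nonempty $X_j$ is a rational polytope. Indeed, choose a point in each nonempty intersection, and replace $X_j$ by the convex hull of the chosen points in it. The sets are now compact, so passing to small open convex neighborhoods does not change the nerve. Then repeat the first operation with rational points.

 Let $\varphi_j\colon X\to\RR_{\geq0}$ be the distance to $X_j$, or the constant $1$ if $X_j=\emptyset$. Put $\varphi=(\varphi_1,\ldots,\varphi_n)$ and $P=\varphi(X)+\RR^n_{\geq0}$. In the first case, each $\varphi_j$ is a maximum of finitely many rational affine functions, and $P$ is a projection of the rational polyhedron $\{(p,\alpha):\alpha\geq\varphi(p)\}$. In the second case, each $\varphi_j$ is convex along every path, so $P$ is convex. As $\varphi$ is affine on each edge, $P$ is then the sum of $\RR^n_{\geq0}$ and the convex hull of the images of the nodes. So $P$ is a rational polyhedron in both cases.

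 It has a point with support in $S$ if and only if $\bigcap_{j\notin S}X_j\neq\emptyset$, that is, $S\notin\Delta$. Thus $0\notin P$ and $I(P)=I_\Delta$. Since $\varphi$ is piecewise affine, Corollary \ref{cor:param} applies to $Y=\varphi(X)$.
\end{proof}

\begin{corollary}[Kimura \cite{Ki}]\label{cor:Kimura}
 If $\pd R/I\leq2$, then $\ara I=\pd R/I$.
\end{corollary}
\begin{proof}
 We may assume that $I$ is not principal. Write $I=mJ$, where $m$ is the greatest common divisor of the monomial generators. Then $\ara I\leq\ara J$, and $J=I_\Delta$ has height $2$ and Cohen--Macaulay quotient ring. By Eagon and Reiner \cite{ER}, the ideal $I_{\Delta^*}$ has a $2$-linear resolution. By Fr\"oberg \cite{Fr}, $\Delta^*$ is the clique complex of a chordal graph. By Gavril \cite{Ga}, this graph is the intersection graph of subtrees of a tree. Pairwise intersecting subtrees have a common point, so their nerve is $\Delta^*$. Now use Theorem \ref{thm:nerve} and \eqref{eq:Ly}.
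\end{proof}

\begin{theorem}\label{thm:classes}
 In cases $(2)$, $(3)$ and $(4)$ of Theorem \ref{thm:intro2}, we have $\ara I=\height I$. More generally than in $(4)$, the polarization of any nonzero proper monomial ideal in $r$ variables has arithmetical rank at most $r$.
\end{theorem}
\begin{proof}
 (2) Let $t$ be the dimension of the simplicial polytope. After a small perturbation of its vertices, its dual $Q$ is a rational simple polytope. Label $Q$ by affine functions defining its facets. Then $\lev(q)=t$ for all $q$, and the sets $Z(q)$ are exactly the faces of the given boundary complex. Proposition \ref{prop:label}, or Corollary \ref{cor:delete} if a vertex is deleted, gives $\ara I_\Delta\leq n-t\leq\height I_\Delta$.

 (3) Regard the lattice points as vectors $v_1,\ldots,v_n\in\mathbb Z^t$ which span $\RR^t$ and lie on an affine hyperplane avoiding $0$. Regularity means that there is $\omega\in\mathbb Q^n$ with the following property: if $a_j(z)=\omega_j-\langle v_j,z\rangle$ and $Q=\{z\in\RR^t : a_j(z)\geq0\text{ for all }j\}$, then the faces of $\Delta$ are the sets $Z(q)$, $q\in Q$. As $\Delta$ is a triangulation, the $v_j$ with $j\in Z(q)$ are linearly independent. Hence $\lev(q)=t$, and again $\ara I_\Delta\leq n-t\leq\height I_\Delta$.

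 (4) Let $M\subset K[u_1,\ldots,u_r]$ be a monomial ideal with minimal generators $u^b$, and let $D$ be the largest exponent in them. Its polarization $I$ lies in $K[x_{ik} : i\in[r],\,k\in[D]]$ and is generated by the monomials $\prod_i\prod_{k\leq b_i}x_{ik}$. Put $T=r+1$. As in the hull resolution of Bayer and Sturmfels \cite{BS}, consider the points $T^b=(T^{b_1},\ldots,T^{b_r})$ and the polyhedron $H=\conv\{T^b\}+\RR^r_{\geq0}$. Define $\varphi\colon H\to\RR_{\geq0}^{rD}$ by
 \begin{displaymath}
  \varphi_{ik}(z)=\max\{0,\ z_i-T^{k-1}\}.
 \end{displaymath}
 Then $P=\varphi(H)+\RR_{\geq0}^{rD}$ is a projection of a rational polyhedron.

 The supports of the points $\varphi(T^b)$ give the generators of $I$. For any $z\in H$, the support of $\varphi(z)$ has the form $\{(i,k):k\leq c_i\}$, where $0\leq c_i\leq D$, and $z_i\leq T^{c_i}$ whenever $c_i<D$. So the linear form $\sum_{i\,:\,c_i<D}T^{-c_i}z_i$ is at most $r$ at this point. If no generator $u^b$ divided $u^c$, the same form would be at least $T$ at every $T^b$, and hence on $H$. Thus some $u^b$ divides $u^c$. This proves $0\notin P$ and $I(P)=I$.

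 Since $\varphi$ is monotone, $P=\varphi(\partial H)+\RR_{\geq0}^{rD}$. Corollary \ref{cor:param} with $d=r-1$ gives $\ara I\leq r$. If the quotient ring of $M$ is Artinian, then $\height I=\height M=r$.
\end{proof}

\begin{example}
 The $n$-gon is the boundary of a simplicial polytope, so Morales's question has an affirmative answer in characteristic zero too.

 By the structure theorem in \cite{BHmulti}, a Gorenstein monomial ideal of height three is either a complete intersection, or arises from the Stanley--Reisner ideal of a cyclic polytope of dimension $2s-2$ with $2s+1$ vertices by substituting monomials for the variables. Substitution does not increase the arithmetical rank. So we recover the theorem of Kimura and Terai \cite{KT}.

 By Sturmfels \cite[Theorem 8.3]{St}, the radical of an initial ideal of a homogeneous toric ideal, for any term order, is the Stanley--Reisner ideal of a regular triangulation. Hence all these radicals are set-theoretic complete intersections.
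\end{example}

\section{Proof of the main theorem}
In this section we prove the following theorem.
\begin{theorem}\label{thm:main}
 Let $I$ be a nonzero proper squarefree monomial ideal of $R$. Then
 \begin{displaymath}
  \ara I\leq n-\min\{\depth R/I,\ 2\}.
 \end{displaymath}
 If $\depth R/I\leq2$ or $\pd R/I\leq2$, then $\ara I=\pd R/I$.
\end{theorem}

The main task is to realize an arbitrary connected complex as in Corollary \ref{cor:delete} with $t=2$. Level $2$ means that at least two of the $a_j$ vanish at each vertex, and at least one vanishes on each edge. We obtain the polytope by cutting a simplex repeatedly, using the following elementary fact. If $Q'$ is cut out of $Q$ by further inequalities and $q\in Q'$, then the smallest face of $Q'$ containing $q$ lies in $F(q)$. Its affine hull is cut out of that of $F(q)$ by those new inequalities which are equalities at $q$.

Let $\Delta$ be a connected complex with vertices $1,\ldots,m$, where $m\geq2$. Number them so that each $v\geq2$ is joined by an edge to some vertex $v^-<v$. Put $\mathcal F=\Delta\setminus\{\emptyset\}$. For $\tau\in\mathcal F$, define $\tau^{(m)},\ldots,\tau^{(2)}$ by $\tau^{(m)}=\tau$ and
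\begin{displaymath}
 \tau^{(v-1)}=
 \begin{cases}
  \tau^{(v)}\setminus\{v\} & \text{if }\tau^{(v)}\neq\{v\},\\
  \{v^-\} & \text{if }\tau^{(v)}=\{v\}.
 \end{cases}
\end{displaymath}
Then $\tau^{(k)}$ is a nonempty face contained in $[k]$, and $\tau^{(k)}=\tau$ if $\tau\subset[k]$. Moreover,
\begin{equation}\label{eq:face}
 v\in\tau^{(v)}\quad\Longrightarrow\quad\tau^{(v-1)}\cup\{v\}\in\Delta .
\end{equation}

Let $\Sigma$ be the simplex in $\RR^{\mathcal F}$ given by $y_\tau\geq0$ and $\sum_\tau y_\tau\leq1$. We call $q\in\Sigma$ \textit{$\eta$-close to $\tau$} if $y_\tau(q)>1-\eta$. For $\eta<1/2$, a point is $\eta$-close to at most one $\tau$.

\begin{lemma}\label{lem:cut}
 Let $2\leq k\leq m$ and $0<\eta<1/2$. There is a labelled polytope $(Q;a_0,\ldots,a_k)$ with $Q\subset\Sigma$ which has the following properties.
 \begin{enumerate}
  \item[(a)] $Q$ has level $2$.
  \item[(b)] $Z(q)\setminus\{0\}\in\Delta$ for every $q\in Q$.
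  \item[(c)] For each face $\sigma\subset[k]$ of $\Delta$, there is $r_\sigma\in Q$ with $\sigma\subset Z(r_\sigma)$ and $a_0(r_\sigma)>0$.
  \item[(d)] Each vertex $q$ of $Q$ with $a_0(q)=0$ is $\eta$-close to some $\tau\in\mathcal F$ with $Z(q)\subset\tau^{(k)}\cup\{0\}$.
  \item[(e)] For each $\tau\in\mathcal F$, there is $q_\tau\in Q$ which is $\eta$-close to $\tau$ and satisfies $Z(q_\tau)\supset\tau^{(k)}\cup\{0\}$.
 \end{enumerate}
\end{lemma}

We call the face $\tau$ in (d) the \textit{type} of $q$. In (e) we may replace $q_\tau$ by a vertex of $F(q_\tau)$ maximizing $y_\tau$. By (d), we then have
\begin{equation}\label{eq:exact}
 Z(q_\tau)=\tau^{(k)}\cup\{0\}.
\end{equation}

\begin{proof}
 We use induction on $k$. For $k=2$, take $Q=\Sigma$ and
 \begin{displaymath}
  a_0=1-\sum_\tau y_\tau,\qquad a_j=\sum_{\tau\,:\,j\notin\tau^{(2)}}y_\tau\quad(j=1,2).
 \end{displaymath}
 At the origin, $Z=\{1,2\}\in\Delta$. At the vertex $\mathbf e_\tau$, we have $Z=\tau^{(2)}\cup\{0\}$. Any two of these sets meet, and (a)--(e) follow.

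 Now let $3\leq v\leq m$. We prove the case $k=v$. Fix a rational number $0<\theta<\eta/11$. Let $(Q;a_0,\ldots,a_{v-1})$ satisfy the lemma for $v-1$ and $\theta/2$, and fix points $r_\sigma$ and $q_\tau$ as in (c), (e) and \eqref{eq:exact}. Put $j=v^-$ and
 \begin{displaymath}
  \mathcal A=\{\tau : v\in\tau^{(v)}\},\qquad
  \mathcal A_0=\{\tau : \tau^{(v)}=\{v\}\},\qquad
  \mathcal B=\mathcal F\setminus\mathcal A .
 \end{displaymath}
 The construction has two steps. In the first, we split the face $a_0=0$ into two faces, labelled $v$ and $0$. In the second, we cut off the vertices at which (d) fails.

 (\textit{Step $1$}) Set $\delta=\sum_{\tau\in\mathcal B}y_\tau-\theta$. At a point $\theta/2$-close to $\tau$, we have $-\theta\leq\delta<0$ if $\tau\in\mathcal A$, and $\delta>1/2$ if $\tau\in\mathcal B$. Since $(1-2\theta)(1-\theta/2)>1-3\theta$, this implies:
 \begin{itemize}
  \item[($*$)] If $p$ is $\theta/2$-close to $\tau\in\mathcal A$ and $p'$ is $\theta/2$-close to a member of $\mathcal B$, then $\delta$ has a unique zero on $[p,p']$. It is an interior point of the segment, and it is $3\theta$-close to $\tau$.
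 \end{itemize}
 For a sufficiently small rational $\varepsilon>0$, put
 \begin{displaymath}
  a_v=a_0+\varepsilon\delta,\qquad a_0'=a_0-\varepsilon\delta,\qquad Q'=Q\cap\{a_v\geq0,\ a_0'\geq0\}.
 \end{displaymath}
 In particular, we require $a_v$ and $a_0'$ to be positive at all $r_\sigma$ and at all vertices of $Q$ with $a_0>0$. Label $Q'$ by $a_0',a_1,\ldots,a_v$, and write $F'$, $Z'$, $\lev'$ for the corresponding data. Note that $a_v+a_0'=2a_0$.

 \textit{Property} (a). Let $q\in Q'$. If $a_0(q)>0$, then at most one of $a_v$, $a_0'$ vanishes at $q$. If one does, a label is gained and the dimension of the smallest face drops by at most $1$. If neither does, nothing changes. If $a_0(q)=0$, then both vanish, so the label $v$ is gained. On $F(q)$ both give the same equation $\delta=0$, so again the dimension drops by at most $1$. Therefore
 \begin{equation}\label{eq:level}
  \dim F'(q)\geq\dim F(q)-1,\qquad \lev'(q)\geq\lev(q)\geq2 .
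 \end{equation}

 \textit{Property} (b). It suffices to consider $q\in Q'$ with $a_v(q)=0$. Then $F(q)$ has a vertex $p$ with $a_v(p)\leq0$. By the choice of $\varepsilon$, we have $a_0(p)=0$ and $\delta(p)\leq0$. So the type $\tau$ of $p$ lies in $\mathcal A$. Hence $Z'(q)\setminus\{0\}\subset\tau^{(v-1)}\cup\{v\}$, which is a face by \eqref{eq:face}.

 \textit{Property} (c). For $\sigma\subset[v-1]$, keep $r_\sigma$. If $v\in\sigma\subset[v]$, then $\sigma\in\mathcal A$. Put $\rho=\sigma^{(v-1)}\supset\sigma\setminus\{v\}$. The function $a_v$ is negative at $q_\sigma$ and positive at $r_\rho$. At its zero on $[q_\sigma,r_\rho]$, we have $a_0'=2a_0>0$ and $Z'\supset\sigma$.

 \textit{Property} (e). We find suitable points $q'_\tau\in Q'$ which are $3\theta$-close to $\tau$. Put $\rho=\tau^{(v-1)}$.
 \begin{itemize}
  \item If $\tau\in\mathcal B$, then $\rho=\tau^{(v)}$. Take the zero of $a_0'$ on $[q_\tau,r_\rho]$. It has $a_v=2a_0>0$, and it tends to $q_\tau$ as $\varepsilon\to0$.
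  \item If $\tau\in\mathcal A\setminus\mathcal A_0$, then $\rho\cup\{v\}=\tau^{(v)}$, $\rho\in\mathcal B$ and $\rho^{(v-1)}=\rho$. Take the zero of $\delta$ on $[q_\tau,q_\rho]$ given by ($*$).
  \item If $\tau\in\mathcal A_0$, choose $i\in[v-1]$ with $i\neq j$, which is possible as $v\geq3$. Take the zero of $\delta$ on $[q_\tau,q_{\{i\}}]$ given by ($*$). By \eqref{eq:exact}, this point also satisfies $a_j(q'_\tau)>0$.
 \end{itemize}

 \textit{Property} (d). Let $w$ be a vertex of $Q'$ with $a_0'(w)=0$. The function $a_0'$ vanishes at no vertex of $Q$. So by \eqref{eq:level}, $w$ is an interior point of an edge $[p,p']$ of $Q$.

 Suppose that $a_0(w)>0$. We may assume $a_0(p')>0$. Then $a_0'(p')>0>a_0'(p)$, so $a_0(p)=0$ and $p$ has type $\tau\in\mathcal B$. The zero of $a_0'$ on this edge tends to $p$ as $\varepsilon\to0$. So for small $\varepsilon$, the point $w$ is $3\theta$-close to $\tau$. Since $a_v(w)>0$, we have $Z'(w)\subset\tau^{(v)}\cup\{0\}$.

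 Suppose that $a_0(w)=0$. Then $a_0$ vanishes on the edge and $\delta(w)=0$. So one endpoint, say $p$, has type $\tau\in\mathcal A$, and the other has its type in $\mathcal B$. By ($*$), $w$ is $3\theta$-close to $\tau$. Also $Z'(w)\subset\tau^{(v-1)}\cup\{v,0\}$. Hence $Z'(w)\subset\tau^{(v)}\cup\{0\}$, unless $\tau\in\mathcal A_0$ and $a_j(w)=0$.

 In both cases we call $\tau$ the type of $w$. In the exceptional case we call $w$ \textit{bad}. For a bad vertex we have $\tau^{(v-1)}=\{j\}$, and therefore
 \begin{equation}\label{eq:bad}
  Z'(w)=\{0,j,v\},\qquad Z(p)=\{0,j\},\qquad a_0=a_j=0\ \text{ on }[p,p'] .
 \end{equation}

 (\textit{Step $2$}) Now $\varepsilon$ is fixed. Set $h=\sum_{\tau\in\mathcal A_0}y_\tau-4\theta$. At a point $3\theta$-close to $\tau$, we have $h>1/2$ if $\tau\in\mathcal A_0$, and $-4\theta\leq h<0$ otherwise. For a sufficiently small rational $\varepsilon'>0$, put
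 \begin{displaymath}
  g=a_j+a_0'-\varepsilon'h,\qquad Q''=Q'\cap\{g\geq0\}.
 \end{displaymath}
 We give $Q''$ the same labels as $Q'$, so $g$ is not a label. We show that $Q''$ satisfies the lemma.

 The function $g$ is negative at the bad vertices. At each other vertex of $Q'$, and at each point chosen for (c) and (e) in Step 1, we have $a_j+a_0'>0$ or $h<0$. So $g$ is positive at all these points for small $\varepsilon'$. In particular, $Q''$ inherits (b), (c) and (e).

 \textit{Property} (d). Only the new vertices need to be checked. Such a vertex $u$ is an interior point of an edge $[w,w']$ of $Q'$, where $w$ is bad and $w'$ is not. Assume $a_0'(u)=0$, so that $a_0'(w')=0$.

 If $a_j(w')>0$, then $Z'(u)\subset\{0,v\}$ by \eqref{eq:bad}, and $u$ tends to $w$ as $\varepsilon'\to0$. So for small $\varepsilon'$, property (d) holds at $u$ with the type of $w$. If $a_j(w')=0$, then $g=-\varepsilon'h$ on the edge, and $h(u)=0$. Since $-4\theta\leq h(w')<0$ and $h(w)>1/2$, we get $u=(1-\lambda)w'+\lambda w$ with $\lambda<8\theta$. Thus $u$ is $11\theta$-close to the type of $w'$. As $Z'(u)\subset Z'(w')$ and $11\theta<\eta$, property (d) holds in this case too.

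 \textit{Property} (a). The last cut affects only the points $q$ with $g(q)=0$, and lowers their level by at most $1$. So by \eqref{eq:level}, it suffices to show $\lev(q)\geq3$ for such points, where $\lev$ refers to $Q$.

 Since $g$ is positive at all vertices of $Q'$ which are not bad, $F'(q)$ contains a bad vertex $w$. Then $F(q)$ contains $w$, and hence the edge $[p,p']$ in \eqref{eq:bad}. If $\dim F(q)=1$, then $F(q)$ is this edge and $\lev(q)=3$. If $\dim F(q)\geq3$, there is nothing to prove. If $F(q)$ is a polygon, consider its second edge at $p$. Since $Q$ has level $2$, some $a_i$ vanishes on that edge, and $i\in Z(p)=\{0,j\}$. By \eqref{eq:bad}, $a_i$ vanishes on $[p,p']$ as well. So it vanishes on the polygon, and $\lev(q)\geq3$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Write $I=I_\Delta$, and let $1,\ldots,m$ be the vertices of $\Delta$. In the labelled polytopes below we put $a_j=1$ for $m<j\leq n$.

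 If $\depth R/I=0$, then $I=(x_1,\ldots,x_n)$ and the inequality is clear.

 Suppose that $\depth R/I=1$. Then $m\geq1$. Take the simplex with vertices $\mathbf e_\tau$, where $\tau$ runs over the nonempty faces of $\Delta$, and put $a_j=\sum_{\tau\not\ni j}y_\tau$ for $j\leq m$. It has level $1$, and Proposition \ref{prop:label} gives the known bound $\ara I\leq n-1$.

 Suppose that $\depth R/I\geq2$. Then $m\geq2$, and $\Delta$ is connected by Hochster's formula for local cohomology \cite[Section 5.3]{BH}. Apply Lemma \ref{lem:cut} with $k=m$. By (a), (b) and (c), the resulting polytope satisfies the hypothesis of Corollary \ref{cor:delete} with $t=2$. Hence $\ara I\leq n-2$.

 If $\depth R/I\leq2$, the inequality reads $\ara I\leq\pd R/I$ by the Auslander--Buchsbaum formula, and equality follows from \eqref{eq:Ly}. The case $\pd R/I\leq2$ is Corollary \ref{cor:Kimura}.
\end{proof}

\section{A necessary condition in higher dimension}
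By Theorem \ref{thm:main}, the answer to Problem \ref{prob:motivation} for $\dim\Delta\leq1$ is ``always''. In this section we show that this fails for $\dim\Delta=2$. The obstruction is a direct consequence of Grothendieck's purity theorem \cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA}: for a local complete intersection ring of dimension at least $3$, every finite \'etale cover of the punctured spectrum extends to a finite \'etale cover of the spectrum.

\begin{proposition}\label{prop:pi1}
 Suppose that $\dim\Delta\geq2$ and that $I_\Delta$ is a set-theoretic complete intersection. Then $\Delta$ has no connected covering of finite degree $d>1$.
\end{proposition}
\begin{proof}
 We may assume that $K$ is algebraically closed. Let $f_1,\ldots,f_h$ generate $I_\Delta$ up to radical, where $h=\height I_\Delta$. The ring $A=K[[x_1,\ldots,x_n]]/(f_1,\ldots,f_h)$ is a strictly Henselian complete intersection of dimension at least $3$. So all finite \'etale covers of its punctured spectrum are trivial. Since $I_\Delta A$ is nilpotent, the same holds for the completion $A/I_\Delta A$ of $K[\Delta]$.

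 Let $\Gamma\to\Delta$ be a connected covering of degree $d$, with the lifted triangulation. Sending each vertex $x_j$ to the sum of its $d$ lifts defines a homomorphism $K[\Delta]\to K[\Gamma]$. Two distinct lifts of $x_j$ have product zero. So each lift $y$ satisfies $y^2=x_jy$, and the homomorphism is finite. The stars of the lifts map isomorphically onto the star of $j$, whence $K[\Gamma]_{x_j}\cong (K[\Delta]_{x_j})^d$. After completion, we get a finite \'etale cover of punctured spectra of degree $d$. Its irreducible components correspond to the facets of $\Gamma$, and two of them meet whenever the facets share a vertex. Thus the cover is connected, and $d=1$.
\end{proof}

\begin{example}
 Let $\Delta$ be a triangulation of the Poincar\'e homology $3$-sphere, or the $2$-skeleton of such a triangulation. By Reisner's criterion, $K[\Delta]$ is Cohen--Macaulay for every $K$. But $\pi_1(\Delta)$ has order $120$. So $I_\Delta$ is not a set-theoretic complete intersection over any field.
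\end{example}

\begin{corollary}
 Let $\Delta$ triangulate a compact connected surface, with or without boundary. Then $I_\Delta$ is a set-theoretic complete intersection if and only if the surface is a sphere or a disk.
\end{corollary}
\begin{proof}
 Every other surface has a connected double covering, so Proposition \ref{prop:pi1} applies to it. A triangulated $2$-sphere is the boundary complex of a simplicial polytope by Steinitz's theorem. A triangulated disk becomes a sphere when we add a cone over its boundary. Both cases are therefore covered by Theorem \ref{thm:classes}.
\end{proof}

Proposition \ref{prop:pi1} also applies to links, because setting variables equal to $1$ does not increase the arithmetical rank. This suggests the following form of Problem \ref{prob:motivation}.
\begin{problem}\label{prob:open}
 Suppose that $K[\Delta]$ is Cohen--Macaulay for every field $K$, and that every link of dimension at least $2$ in $\Delta$, including the link of the empty face, is simply connected. Is $I_\Delta$ a set-theoretic complete intersection?
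\end{problem}
We have shown that the answer is affirmative for $\dim\Delta\leq1$, for surfaces, and for the classes in Theorem \ref{thm:intro2}. We have not been able to decide it in general, even for shellable complexes or for ideals of height three.

\section{Improvement of the result by Kimura on cones}
Suppose that $I=I_\Delta$ has height at least $2$. Attach to $\Delta^*$ a cone from a new vertex $x_0$ over a face, and let $\Delta'$ be the Alexander dual of the result. As computed in \cite[Section 2]{Ki}, we have $\pd K[\Delta']=\pd K[\Delta]$ and
\begin{displaymath}
 I_{\Delta'}=m_0R'+x_0IR',\qquad R'=R[x_0],
\end{displaymath}
for a monomial $m_0\in I$. Kimura \cite[Problem 2.1]{Ki} asked how the two arithmetical ranks are related, and whether equality with the projective dimension passes from $\Delta$ to $\Delta'$. She proved $\ara I_{\Delta'}\leq\ara I_\Delta+1$, and answered the second question when $\ara I_\Delta=2$. Replacing the $2\times2$ determinant in her argument by Theorem \ref{thm:Suslin} gives a complete answer.

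\begin{theorem}
 With the above notation, $\ara I_{\Delta'}=\ara I_\Delta$.
\end{theorem}
\begin{proof}
 Setting $x_0=1$ maps $I_{\Delta'}$ onto $I$, so $\ara I\leq\ara I_{\Delta'}$.

 Conversely, put $r=\ara I\geq2$, and let the entries of $g\in R^r$ generate $I$ up to radical. They generate the unit ideal of $R_{m_0}$. After raising the last entry to a power, we have $g=\gamma\mathbf e_1$ with $\gamma\in\GL_r(R_{m_0})$ by Theorem \ref{thm:Suslin}. Choose $N$ so large that $u=m_0^N\gamma\mathbf e_2$ lies in $m_0R^r$, and put $f=x_0g+u$. The entries of $f$ belong to $I_{\Delta'}$.

 Since $\gamma^{-1}f=x_0\mathbf e_1+m_0^N\mathbf e_2$, these entries generate the unit ideal of $R'_{m_0}$. So a prime ideal containing them contains $m_0$. It then contains the entries of $u$ and of $x_0g$, and hence contains $I_{\Delta'}$. Therefore $\ara I_{\Delta'}\leq r$.
\end{proof}

\begin{thebibliography}{99}
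\bibitem{Ba} M. Barile, \textit{Arithmetical ranks of Stanley--Reisner ideals via linear algebra}, Comm. Algebra \textbf{36} (2008); arXiv:math/0703258.
\bibitem{BTcone} M. Barile and N. Terai, \textit{Arithmetical ranks of Stanley--Reisner ideals of simplicial complexes with a cone}, Comm. Algebra \textbf{38} (2010); arXiv:0809.2194.
\bibitem{BTpolygon} M. Barile and N. Terai, \textit{The Stanley--Reisner ideals of polygons as set-theoretic complete intersections}, Comm. Algebra \textbf{39} (2011); arXiv:0909.1900.
\bibitem{BS} D. Bayer and B. Sturmfels, \textit{Cellular resolutions of monomial modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.
\bibitem{Bi} C. Bivi\`a-Ausina, \textit{The analytic spread of monomial ideals}, Comm. Algebra \textbf{31} (2003), 3487--3496.
\bibitem{Bo} M. Boraty\'nski, \textit{A note on set-theoretic complete intersection ideals}, J. Algebra \textbf{54} (1978), 1--5.
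\bibitem{BHmulti} W. Bruns and J. Herzog, \textit{On multigraded resolutions}, Math. Proc. Cambridge Philos. Soc. \textbf{118} (1995), 245--257.
\bibitem{BH} W. Bruns and J. Herzog, \textit{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem{ER} J. A. Eagon and V. Reiner, \textit{Resolutions of Stanley--Reisner rings and Alexander duality}, J. Pure Appl. Algebra \textbf{130} (1998), 265--275.
\bibitem{Fr} R. Fr\"oberg, \textit{On Stanley--Reisner rings}, in: Topics in algebra, Banach Center Publ. \textbf{26}, Part 2, 1990, 57--70.
\bibitem{Fu} D. R. Fulkerson, \textit{Blocking and anti-blocking pairs of polyhedra}, Math. Programming \textbf{1} (1971), 168--194.
\bibitem{Ga} F. Gavril, \textit{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 47--56.
\bibitem{SGA} A. Grothendieck, \textit{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
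\bibitem{Ki} K. Kimura, \textit{Arithmetical rank of Cohen--Macaulay squarefree monomial ideals of height two}, arXiv:0912.1963.
\bibitem{KRT} K. Kimura, G. Rinaldo and N. Terai, \textit{Arithmetical rank of squarefree monomial ideals generated by five elements or with arithmetic degree four}, arXiv:1107.0563.
\bibitem{KT} K. Kimura and N. Terai, \textit{Arithmetical rank of Gorenstein squarefree monomial ideals of height three}, J. Algebra \textbf{422} (2015), 11--32.
\bibitem{Lam} T. Y. Lam, \textit{Serre's problem on projective modules}, Springer, 2006.
\bibitem{Ly} G. Lyubeznik, \textit{On the local cohomology modules $H^i_{\mathfrak a}(R)$ for ideals $\mathfrak a$ generated by monomials in an $R$-sequence}, in: Complete intersections (Acireale, 1983), Lecture Notes in Math. \textbf{1092}, Springer, 1984, 214--220.
\bibitem{SV} T. Schmitt and W. Vogel, \textit{Note on set-theoretic intersections of subvarieties of projective space}, Math. Ann. \textbf{245} (1979), 247--253.
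\bibitem{Si} P. Singla, \textit{Minimal monomial reductions and the reduced fiber ring of an extremal ideal}, arXiv:math/0512456.
\bibitem{St} B. Sturmfels, \textit{Gr\"obner bases and convex polytopes}, American Mathematical Society, 1996.
\bibitem{Su} A. A. Suslin, \textit{On stably free modules}, Mat. Sb. \textbf{102(144)} (1977), 537--550.
\bibitem{Yan} Z. Yan, \textit{An \'etale analog of the Goresky--MacPherson formula for subspace arrangements}, J. Pure Appl. Algebra \textbf{146} (2000), 305--318.
\bibitem{Zi} G. M. Ziegler, \textit{Lectures on polytopes}, Springer, 1995.
\end{thebibliography}

\end{document}
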